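\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\usepackage{theorem}
{\theorembodyfont{\slshape}
  \newtheorem{theorem}{Theorem}
  \newtheorem{proposition}{Proposition}
  \newtheorem{lemma}{Lemma}
}
{\theorembodyfont{\upshape}
  \newtheorem{remark}{Remark}
}
\newcommand\Proof{\smallskip\noindent{\em Proof. }}
\newcommand\cqfd{\hfill$\Box$\medskip}

\newcommand\R{{\mathbb{R}}}
\renewcommand\P{{\mathbb{P}}}
\renewcommand\S{{\mathbb{S}}}
\newcommand\FF{{\mathfrak{F}}}
\newcommand\OO{{\mathcal{O}}}
\newcommand\QQ{{\mathcal{Q}}}

\title{A short proof of the far-field expansion of self-similar solutions of the Navier--Stokes equations\footnote{
{\it Keywords:\/} self-similar profiles, far-field asymptotics, homogeneous data, Oseen kernel, heat semigroup.\hfill\break
{\it 2020 Mathematics subject classification:\/} 35Q30, 76D05, 35C06, 35C20}}
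\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Brandolese computed the behavior as $|x|\to\infty$ of the profile $U(x)$ of a
self-similar Navier--Stokes flow in $\R^d$, $d\ge2$, in terms of its homogeneous datum $a(x)$.
We give a short and elementary proof of his expansions, with the same remainders.
It rests on one pointwise estimate for the operator $e^{t\Delta}\P\nabla\cdot{}$, which is applied
to $u\otimes u$ and then to $u\otimes u-a\otimes a$.
\end{abstract}

\section{Introduction}

The subject of this note is the behavior at infinity of vector fields $U$ solving
\begin{equation}
\label{elp}
\begin{cases}
-\Delta U-\frac12U-\frac12(x\cdot\nabla)U+(U\cdot\nabla)U+\nabla P=0\\
\nabla\cdot U=0,
\end{cases}
\qquad x\in\R^d,\quad d\ge2.
\end{equation}
These are the profiles of the forward self-similar solutions
$u(x,t)=\frac1{\sqrt t}U(x/\sqrt t)$ of the Navier--Stokes equations.
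The initial datum $a$ of such a flow is homogeneous of degree~$-1$.

For small data, self-similar flows were obtained by Giga and Miyakawa~\cite{GM} and by
Cannone, Meyer and Planchon \cite{CanMP}, \cite{CanP}.
Brandolese~\cite{Bra} then found their far-field expansion.
He showed that $U-a$ is in general of size $|x|^{-3}\log|x|$ in the plane and of size $|x|^{-3}$
in higher dimension, and he identified the terms up to an error $\OO(|x|^{-3})$ and
$\OO(|x|^{-5}\log|x|)$, respectively.

Much of the later work concerns large data. Solutions were constructed by
Jia and \v Sver\'ak~\cite{JS} for $d=3$, and recently in \cite{AGKR}, \cite{GLX} for $d=2$ and in
\cite{LMZ}, \cite{LZZ} for $d\ge4$. These papers give upper bounds for $U-e^{\Delta}a$ or $U-a$; in~\cite{GLX}
the optimal planar bound relies on the computations of~\cite{Bra}.
The closest result to the expansion itself is due to Bradshaw and Phelps~\cite{BP1}.
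For $d=3$ and large, rough data, they approximate $U$ by Picard iterates up to an error $\OO(|x|^{-4})$.
We know of no proof of the full expansions other than the original one.

Our purpose is to give a much shorter proof. It uses Gaussian bounds, a cut-off function and the
mean value theorem, and no estimate is borrowed from~\cite{Bra}.
The versions of the expansions for flows that are not self-similar, which are also in~\cite{Bra},
come out of the same argument.

\section{Main results and methods}

\subsection{Notations and functional spaces}

For a tensor $\QQ=(\QQ_{j;h,k})$ and a matrix $B$ we put $(\QQ\!:\!B)_j=\sum_{h,k}\QQ_{j;h,k}B_{h,k}$.
The same contraction is understood when a tensor is convolved with a matrix field.
We write $g_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/(4t)}$ and $e^{t\Delta}f=g_t*f$. We shall use the elementary bounds
\begin{equation}
\label{gauss}
|\nabla^kg_t(x)|\le C_k\,(|x|^2+t)^{-(d+k)/2},\qquad \|\nabla^kg_t\|_1\le C_k\,t^{-k/2}.
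\end{equation}

Following~\cite{Bra}, we denote by $\dot E^m_\vartheta$, $E^m_\vartheta$ and $X^m_1$ the spaces of
functions that are $C^m$ in~$x$ (for $x\ne0$ in the first case) and have finite norm
\begin{equation*}
\begin{split}
\|f\|_{\dot E^m_\vartheta}&=\max_{|\alpha|\le m}\,\sup_{x\ne0}\,|x|^{\vartheta+|\alpha|}|\partial^\alpha f(x)|,\\
\|f\|_{E^m_\vartheta}&=\max_{|\alpha|\le m}\,\sup_{x}\,(1+|x|)^{\vartheta+|\alpha|}|\partial^\alpha f(x)|,\\
\|u\|_{X^m_1}&=\max_{|\alpha|\le m}\,\sup_{x,\;t>0}\,(\sqrt t+|x|)^{1+|\alpha|}|\partial_x^\alpha u(x,t)|.
\end{split}
\end{equation*}
If $u(x,t)=\frac1{\sqrt t}U(x/\sqrt t)$, then $\|u\|_{X^m_1}=\|U\|_{E^m_1}$.

Let $\Omega=\{\frac12\le|y|\le\frac32\}$. Fix $\chi_0\in C_0^\infty(\{|z|<\frac12\})$ with $0\le\chi_0\le1$
and $\chi_0(z)=1$ for $|z|\le\frac14$. Whenever a point $x\in\S^{d-1}$ is given, $\chi$ stands for the function
$\chi(y)=\chi_0(y-x)$, which is supported in~$\Omega$.

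Let $\P=Id-\nabla\Delta^{-1}\mathrm{div}$ be the Leray projector, and let $F(\tau)=F(\cdot,\tau)$ be the kernel of
$e^{\tau\Delta}\P\nabla\cdot{}$, where $(\nabla\cdot w)_k=\sum_h\partial_hw_{h,k}$.
For a divergence-free datum~$a$, the Navier--Stokes equations are understood in the integral form
\begin{equation*}
u(t)=e^{t\Delta}a-\int_0^tF(t-s)*(u\otimes u)(s)\,ds.
\tag{NS}
\end{equation*}
The solutions considered in~\cite{Bra} are those of the following theorem.

\begin{theorem}[\cite{CanMP}, \cite{CanP}; as stated in {\cite[Theorem 1]{Bra}}]
\label{theoCMP}
Given $m\ge0$, there are $\epsilon,\beta>0$ with the following property. If $a$ is divergence-free, homogeneous of
degree $-1$, and $\|a\|_{\dot E^m_1}<\epsilon$, then (NS) has exactly one self-similar solution whose profile
satisfies $\|U\|_{E^m_1}<\beta$.
\end{theorem}

This result only describes the setting. It plays no part in the proofs below.

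\subsection{Main results}

Define the cubic polynomials
\begin{equation}
\label{defQ}
\QQ_{j;h,k}(x)=\frac{\Gamma(\frac{d+2}2)}{\pi^{d/2}}
\Bigl((\delta_{j,h}x_k+\delta_{h,k}x_j+\delta_{k,j}x_h)|x|^2-(d+2)x_jx_hx_k\Bigr),
\end{equation}
and set $\FF(x)=|x|^{-d-4}\QQ(x)$. We shall prove the following statement, which is \cite[Theorem~2]{Bra}.

\begin{theorem}
\label{theoss}
Let $a$ be homogeneous of degree $-1$ and smooth on $\S^{d-1}$. Let $u(x,t)=\frac1{\sqrt t}U(x/\sqrt t)$
be the solution given by Theorem~\ref{theoCMP} for some $m\ge3$ or, more generally, any self-similar solution of (NS)
with $U\in E^3_1$. Then, as $|x|\to\infty$:
\begin{subequations}
\begin{itemize}
\item If $d=2$, with $A=\int_{\S^1}a\otimes a$,
\begin{equation}
\label{prof2}
U(x)=a(x)-\log(|x|)\frac{\QQ(x)\!:\!A}{|x|^6}+\OO(|x|^{-3}).
\end{equation}
\item If $d=3$, with the constant matrix $B=\frac23\int_{\R^3}(U\otimes U-a\otimes a)$,
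\begin{equation}
\label{prof3}
U(x)=a(x)+\Delta a(x)-\P\nabla\cdot(a\otimes a)(x)-\frac{\QQ(x)\!:\!B}{|x|^7}+\OO\bigl(|x|^{-5}\log|x|\bigr).
\end{equation}
\item If $d\ge4$,
\begin{equation}
\label{prof4}
U(x)=a(x)+\Delta a(x)-\P\nabla\cdot(a\otimes a)(x)+\OO\bigl(|x|^{-5}\log|x|\bigr).
\end{equation}
\end{itemize}
\end{subequations}
\end{theorem}

The integral defining $B$ converges absolutely. In the setting of Theorem~\ref{theoCMP} the profile is determined
by~$a$, and hence so is~$B$. In~\cite{Bra} this matrix is expressed through three auxiliary profiles;
the formula above is a by-product of our proof.

\subsection{Main methods}
\label{secmeth}

The original proof substitutes (NS) into itself and expands the terms of the resulting ``bi-integral formula''.
This calls for moment identities for $\FF$ on the sphere, asymptotic formulae for convolutions,
a series of estimates for the bilinear operator, and an identity for the product of two heat flows.
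Finally, the theory of homogeneous distributions is used to remove a heat filter from $\P\nabla\cdot(a\otimes a)$.
We replace all these steps by three observations.

\begin{enumerate}
\item
\emph{It is enough to work on the unit sphere.}
The equation (NS) and the norms of $\dot E^m_1$ and $X^m_1$ are invariant under
\begin{equation}
\label{scal}
a(x)\mapsto\lambda a(\lambda x),\qquad u(x,t)\mapsto\lambda u(\lambda x,\lambda^2t).
\end{equation}
Suppose that an estimate holds for $|x|=1$, with a constant depending only on $d$ and on these norms.
Applying it to the rescaled solution, with $\lambda=|x|$, gives an estimate at any $x\ne0$.
The far-field region $|x|\ge e\sqrt t$ corresponds to the short times $t\le e^{-2}$.

\item
\emph{The operator $e^{\tau\Delta}\P\nabla\cdot{}$ is a time integral of third derivatives of the heat semigroup.}
This gives, in a few lines, an estimate for $F(\tau)*w$ on the sphere (Lemma~\ref{key}).
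The cancellations of $F$ enter only when derivatives are moved from the Gaussian onto~$w$.

\item
\emph{One can compare $u\otimes u$ directly with $a\otimes a$.}
Lemma~\ref{key}, applied to $u\otimes u$, shows that $u-a$ is small. This settles the case $d=2$.
For $d\ge3$ we apply the same lemma again, to $u\otimes u-a\otimes a$. No Picard iterate has to be expanded.
\end{enumerate}

Each tool has a history. The passage from large $|x|$ to small $t$ is central in~\cite{JS}, and local short-time
expansions are developed in~\cite{BP2}. The representation of $|\xi|^{-2}$ by a heat integral is classical, and
serves in \cite{Bra} to compute the Oseen kernel. Freezing the kernel to extract the term
$\FF\!:\!\iint u\otimes u$ is the method of~\cite{BraV} and~\cite{Bra}.
Our cut-off resembles the local decomposition of the pressure in \cite{Lem} and \cite{JS}, and the logarithm
in Lemma~\ref{key} comes from a splitting of scales of the kind used in~\cite{BKM}.
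Our contribution is to combine these tools into one estimate that yields all the expansions.

\medskip
Sections~\ref{secF} and~\ref{secheat} contain the facts we need on $F$ and on the heat equation.
The main estimate is in Section~\ref{seckey}. The last two sections treat $d=2$ and $d\ge3$.

\section{Asymptotics of the kernel $F$}
\label{secF}

The operator $D=-\Delta\P\nabla\cdot{}$ is a differential operator of order three, with components
$D_{j;h,k}=\partial_j\partial_h\partial_k-\delta_{j,k}\partial_h\Delta$.

\begin{proposition}
\label{proF}
For $\tau>0$ and every matrix field $w\in L^1(\R^d)+L^\infty(\R^d)$,
\begin{equation}
\label{rep}
F(\tau)*w=\int_\tau^\infty De^{\sigma\Delta}w\,d\sigma.
\end{equation}
Moreover, for $x\ne0$ and $k=0,1$,
\begin{equation}
\label{estF}
|\nabla^kF(x,\tau)|\le C|x|^{-d-1-k},\qquad |F(x,\tau)-\FF(x)|\le C\tau|x|^{-d-3}.
\end{equation}
\end{proposition}

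\Proof
Since $e^{-\tau|\xi|^2}=\int_\tau^\infty|\xi|^2e^{-\sigma|\xi|^2}d\sigma$ for $\xi\ne0$, we have
$F(\tau)=\int_\tau^\infty Dg_\sigma\,d\sigma$.
By~\eqref{gauss}, this integral converges in $L^1\cap L^\infty$, which gives~\eqref{rep}.
Both bounds in~\eqref{estF} follow by integrating~\eqref{gauss} in time, once we know that
$\int_0^\infty Dg_\sigma(x)\,d\sigma=\FF(x)$ for $x\ne0$.
Now $\partial_h\Delta g_\sigma(x)=\partial_\sigma\partial_hg_\sigma(x)$ has integral zero over $(0,\infty)$, and the
substitution $r=|x|^2/(4\sigma)$ gives
$$\int_0^\infty\partial_kg_\sigma(x)\,d\sigma=-\frac{\Gamma(d/2)}{2\pi^{d/2}}\,\frac{x_k}{|x|^d}.$$
Applying $\partial_j\partial_h$ to this identity, we find $|x|^{-d-4}\QQ_{j;h,k}(x)$.
\cqfd

\section{Far-field asymptotics for the heat equation}
\label{secheat}

In this section the constants depend on $f$ only through its norm.

\begin{lemma}
\label{heat}
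Let $f\in\dot E^m_\vartheta$, with $0<\vartheta<d$. For all $x\ne0$ and $t>0$,
\begin{subequations}
\begin{align}
\label{h0}
|\nabla^ke^{t\Delta}f(x)|&\le C|x|^{-\vartheta-k} &&\text{if } k\le m,\\
\label{h1}
|\nabla^k(e^{t\Delta}f-f)(x)|&\le Ct|x|^{-\vartheta-k-2} &&\text{if } k\le m-2,\\
\label{h2}
|(e^{t\Delta}f-f-t\Delta f)(x)|&\le Ct^2|x|^{-\vartheta-4} &&\text{if } m\ge4.
\end{align}
\end{subequations}
\end{lemma}

\Proof
After rescaling $f$ to $\lambda^\vartheta f(\lambda\,\cdot)$, we may take $|x|=1$. For $k\le m$,
$$\nabla^ke^{t\Delta}f(x)=g_t*\nabla^k(\chi f)(x)+\int\nabla^kg_t(x-y)(1-\chi(y))f(y)\,dy.$$
The first term is bounded by $\|\nabla^k(\chi f)\|_\infty$ and tends to $\nabla^kf(x)$ as $t\to0$.
The integrand of the second vanishes for $|x-y|\le\frac14$ and is bounded elsewhere by the integrable function
$C|x-y|^{-d-k}|y|^{-\vartheta}$. So the second term is bounded, and it tends to $0$ by dominated convergence.
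This proves~\eqref{h0}. Since $\partial_te^{t\Delta}f=\Delta e^{t\Delta}f$, the other two bounds follow from~\eqref{h0}
and Taylor's formula at $t=0$.
\cqfd

\begin{lemma}
\label{leray}
Let $d\ge3$ and let $f\in\dot E^3_2$ be a matrix field. Then $\P\nabla\cdot f$ is a continuous function outside the origin, and
$$|F(\tau)*f(x)-\P\nabla\cdot f(x)|\le C\tau|x|^{-5},\qquad x\ne0,\quad\tau>0.$$
\end{lemma}

\Proof
We have $f\in L^p+L^q$ for $1<p<d/2<q<\infty$. Thus $\P\nabla\cdot f$ is a tempered distribution, and it is the limit of
$F(\tau')*f=e^{\tau'\Delta}\P\nabla\cdot f$ as $\tau'\to0$.
By \eqref{rep} and~\eqref{h0}, for $0<\tau'<\tau$,
$$|F(\tau)*f(x)-F(\tau')*f(x)|\le\int_{\tau'}^\tau|De^{\sigma\Delta}f(x)|\,d\sigma\le C\tau|x|^{-5}.$$
Hence the convergence is locally uniform outside the origin, and we can let $\tau'\to0$.
\cqfd

\section{The main estimate}
\label{seckey}

For a matrix field $w$, put
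$$I(w)=\int\min\bigl(|y|,|y|^{-d-1}\bigr)\,|w(y)|\,dy.$$

\begin{lemma}
\label{key}
Let $w\in L^1(\R^d)+L^\infty(\R^d)$ be of class $C^2$ on $\Omega$.
For $|x|=1$, $\tau>0$ and $0<\delta\le\frac12$,
$$\Bigl|F(\tau)*w(x)-F(x,\tau)\!:\!\int_{|y|\le1}w(y)\,dy\Bigr|
\le C\Bigl(I(w)+|\log\delta|\,\|w\|_{C^1(\Omega)}+\delta\,\|w\|_{C^2(\Omega)}\Bigr),$$
where $C$ depends only on $d$.
\end{lemma}

\Proof
The difference to be estimated equals $F(\tau)*(\chi w)(x)+\int R(y)\!:\!w(y)\,dy$, where
$$R(y)=(1-\chi(y))F(x-y,\tau)-\mathbf 1_{\{|y|\le1\}}F(x,\tau).$$
If $|y|\le\frac12$, then $\chi(y)=0$, and \eqref{estF} with the mean value theorem gives $|R(y)|\le C|y|$.
If $|y|\ge\frac12$, then \eqref{estF} gives $|R(y)|\le C|y|^{-d-1}$, because $|x-y|\ge|y|/5$ wherever $\chi(y)\ne1$.
So the integral is bounded by $CI(w)$.

To estimate $F(\tau)*(\chi w)$ we use~\eqref{rep}. Let $k$ of the three derivatives in $D$ fall on $\chi w$
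and the others on the Gaussian. By~\eqref{gauss},
$$\|De^{\sigma\Delta}(\chi w)\|_\infty\le C\sigma^{(k-3)/2}\|w\|_{C^k(\Omega)},\qquad k=0,1,2.$$
Take $k=2$ for $\sigma<\delta^2$, $k=1$ for $\delta^2\le\sigma\le1$, and $k=0$ for $\sigma>1$. Integrating in $\sigma$, we get
$$\|F(\tau)*(\chi w)\|_\infty\le
C\bigl(\delta\|w\|_{C^2(\Omega)}+|\log\delta|\,\|w\|_{C^1(\Omega)}+\|w\|_{C^0(\Omega)}\bigr).$$
The last term is absorbed by the preceding one.
\cqfd

In the next two sections, the constants in Theorems~\ref{theo2} and~\ref{theo3} and in their proofs depend only
on $d$ and on the norms of $a$ and $u$ named in the statements. We may therefore use the scaling argument of
Section~\ref{secmeth}. All the logarithms will come from the choice of~$\delta$ and from the inequality
\begin{equation}
\label{log}
\int_0^1\frac{r\,dr}{s+r^2}\le|\log s|,\qquad 0<s\le e^{-2}.
\end{equation}

\section{Asymptotic profiles in the two-dimensional case}

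\begin{theorem}
\label{theo2}
Let $d=2$, and let $u\in X^2_1$ solve (NS) with $a\in\dot E^2_1$. Then, for $|x|\ge e\sqrt t$,
\begin{equation}
\label{exp2}
u(x,t)=a(x)-\FF(x)\!:\!\int_0^t\!\!\int_{\sqrt s\le|y|\le|x|}(a\otimes a)(y)\,dy\,ds+\OO(t|x|^{-3}).
\end{equation}
\end{theorem}

\Proof
By scaling, we may assume that $|x|=1$ and $t\le e^{-2}$. For $0<s<t$, let
$$M(s)=\int_{|y|\le1}(u\otimes u)(y,s)\,dy,$$
so that $|M(s)|\le C|\log s|$ by~\eqref{log}.
For $w=(u\otimes u)(s)$ we have $|w(y)|\le C|y|^{-2}$, hence $I(w)\le C$, and also $\|w\|_{C^2(\Omega)}\le C$.
Lemma~\ref{key} with $\delta=\frac12$, followed by~\eqref{estF}, gives
$$F(t-s)*(u\otimes u)(s)(x)=\FF(x)\!:\!M(s)+\OO(1+t|\log s|).$$
We insert this in (NS) and use~\eqref{h1}:
\begin{equation}
\label{first2}
u(x,t)=a(x)-\FF(x)\!:\!\int_0^tM(s)\,ds+\OO(t).
\end{equation}

In particular $|u(x,t)-a(x)|\le C\sqrt t$ on the unit circle. For $t>e^{-2}$ this bound is trivial, since $u$ and $a$
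are bounded there. By scaling, $|u(y,s)-a(y)|\le C\sqrt s\,|y|^{-2}$ for all $y\ne0$ and $s>0$. Therefore
$$\Bigl|M(s)-\int_{\sqrt s\le|y|\le1}a\otimes a\,dy\Bigr|
\le C\int_{|y|\le\sqrt s}\frac{dy}s+C\int_{|y|\ge\sqrt s}\frac{\sqrt s}{|y|^3}\,dy\le C,$$
and \eqref{first2} becomes~\eqref{exp2}.
\cqfd

\section{Asymptotic profiles in higher dimension}

\begin{theorem}
\label{theo3}
Let $d\ge3$, and let $u\in X^3_1$ solve (NS) with $a\in\dot E^3_1$. Then, for $|x|\ge e\sqrt t$,
\begin{equation}
\label{exp3}
u(x,t)=e^{t\Delta}a(x)-t\,\P\nabla\cdot(a\otimes a)(x)-\FF(x)\!:\!\Lambda(t)
+\OO\Bigl(t^2|x|^{-5}\log\frac{|x|}{\sqrt t}\Bigr).
\end{equation}
Here $\Lambda(t)=0$ if $d\ge4$. If $d=3$, then
$$\Lambda(t)=\int_0^t\!\!\int_{\R^3}\bigl[(u\otimes u)(y,s)-(a\otimes a)(y)\bigr]\,dy\,ds;$$
this integral converges absolutely and $|\Lambda(t)|\le Ct^{3/2}$.
\end{theorem}

\Proof
\emph{Step 1.} We first show that, for all $x\ne0$ and $t>0$,
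\begin{equation}
\label{first3}
|\partial^\alpha(u-a)(x,t)|\le Ct|x|^{-3-|\alpha|},\qquad|\alpha|\le1.
\end{equation}
Let $w=\partial^\alpha(u\otimes u)(s)$, with $s>0$.
Then $\|w\|_{C^2(\Omega)}\le C$ and $|w(y)|\le C|y|^{-2-|\alpha|}$, so that $I(w)\le C$ because $d\ge3$.
We also have $|\int_{|y|\le1}w|\le C$. This is clear if $\alpha=0$, and if $|\alpha|=1$ it follows from the divergence theorem,
since $u$ is uniformly bounded on the unit sphere.
Lemma~\ref{key} with $\delta=\frac12$ and~\eqref{estF} give $|F(\tau)*w|\le C$ on the unit sphere. By scaling,
$$\bigl|\partial^\alpha\bigl[F(\tau)*(u\otimes u)(s)\bigr](x)\bigr|\le C|x|^{-3-|\alpha|},
\qquad x\ne0,\quad\tau,s>0.$$
We may thus differentiate under the integral in (NS), and \eqref{first3} follows from this bound and~\eqref{h1}.

\smallskip
\emph{Step 2.} Now let
$$w(s)=(u\otimes u)(s)-a\otimes a=(u(s)-a)\otimes u(s)+a\otimes(u(s)-a).$$
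By the hypotheses and~\eqref{first3}, we have $\|w(s)\|_{C^2(\Omega)}\le C$, $\|w(s)\|_{C^1(\Omega)}\le Cs$ and
\begin{equation}
\label{estw}
|w(y,s)|\le C\min\bigl(|y|^{-2},s|y|^{-4}\bigr)\le\frac{Cs}{|y|^2(s+|y|^2)}.
\end{equation}
When $d=3$, this implies $\int|w(y,s)|\,dy\le C\sqrt s$, which proves the claims about~$\Lambda$.

To prove~\eqref{exp3} we may assume, by scaling, that $|x|=1$ and $t\le e^{-2}$. Let $0<s<t$.
From \eqref{estw} and~\eqref{log},
$$I(w(s))\le Cs\int_0^1\frac{r^{d-2}\,dr}{s+r^2}+Cs\le Cs|\log s|.$$
Lemma~\ref{key}, this time with $\delta=s$, gives
\begin{equation}
\label{second}
F(t-s)*w(s)(x)=F(x,t-s)\!:\!\int_{|y|\le1}w(y,s)\,dy+\OO(s|\log s|).
\end{equation}
If $d\ge4$, the first term on the right is itself $\OO(s|\log s|)$, because
$$\int_{|y|\le1}|w(y,s)|\,dy\le Cs\int_0^1\frac{r^{d-3}\,dr}{s+r^2}\le Cs|\log s|.$$
If $d=3$, it equals $\FF(x)\!:\!\int_{\R^3}w(y,s)\,dy+\OO(t)$, because $\int_{|y|\ge1}|w(y,s)|\,dy\le Cs$ by~\eqref{estw}
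and $F(x,t-s)=\FF(x)+\OO(t)$ by~\eqref{estF}.
In both cases, integrating~\eqref{second} yields
$$\int_0^tF(t-s)*w(s)(x)\,ds=\FF(x)\!:\!\Lambda(t)+\OO(t^2|\log t|).$$
On the other hand $a\otimes a\in\dot E^3_2$, so Lemma~\ref{leray} gives
$$\int_0^tF(t-s)*(a\otimes a)(x)\,ds=t\,\P\nabla\cdot(a\otimes a)(x)+\OO(t^2).$$
The sum of the two left-hand sides is the integral in (NS). This proves~\eqref{exp3}.
\cqfd

\begin{remark}
By Lemma~\ref{leray}, the term $\P\nabla\cdot(a\otimes a)$ in~\eqref{exp3} can be replaced by
$e^{t\Delta}\P\nabla\cdot(a\otimes a)$. Theorems~\ref{theo2} and~\ref{theo3} thus give the expansions for
non-self-similar flows in \cite[Theorems 3 and~4]{Bra}, under the same regularity assumptions.
\end{remark}

\noindent
{\it Proof of Theorem~\ref{theoss}.\/}
The hypotheses give $u\in X^3_1$. Also $a\in\dot E^4_1$, since $a$ is homogeneous and smooth on the sphere.
We take $t=1$ and $|x|\ge e$ in the last two theorems, and recall that $\FF(x)=|x|^{-d-4}\QQ(x)$.

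If $d=2$, polar coordinates give
$$\int_0^1\!\!\int_{\sqrt s\le|y|\le|x|}a\otimes a\,dy\,ds=A\int_0^1\log\frac{|x|}{\sqrt s}\,ds
=\Bigl(\log|x|+\frac12\Bigr)A.$$
Since $\FF(x)=\OO(|x|^{-3})$, the expansion \eqref{exp2} reduces to~\eqref{prof2}.

If $d\ge3$, we have $e^\Delta a=a+\Delta a+\OO(|x|^{-5})$ by~\eqref{h2}. For $d\ge4$, \eqref{exp3} is then~\eqref{prof4}.
For $d=3$, the change of variables $y=\sqrt s\,z$ gives
$$\Lambda(1)=\int_0^1\sqrt s\,ds\int_{\R^3}(U\otimes U-a\otimes a)(z)\,dz=B,$$
and \eqref{exp3} is~\eqref{prof3}.
\cqfd

\begin{thebibliography}{99}

\bibitem{AGKR}
D.~Albritton, J.~Guillod, M.~Korobkov, X.~Ren,
\emph{Forward self-similar solutions to the 2D Navier--Stokes equations},
arXiv:2601.03161 (2026).

\bibitem{BKM}
J.~T.~Beale, T.~Kato, A.~Majda,
\emph{Remarks on the breakdown of smooth solutions for the 3-D Euler equations},
Comm. Math. Phys. \textbf{94} (1984), 61--66.

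\bibitem{BP1}
Z.~Bradshaw, P.~Phelps,
\emph{Spatial decay of discretely self-similar solutions to the Navier--Stokes equations},
Pure Appl. Anal. \textbf{5} (2023), 377--407.

\bibitem{BP2}
Z.~Bradshaw, P.~Phelps,
\emph{Estimation of non-uniqueness and short-time asymptotic expansions for Navier--Stokes flows},
arXiv:2206.03534 (2022).

\bibitem{Bra}
L.~Brandolese,
\emph{Fine properties of self-similar solutions of the Navier--Stokes equations},
Arch. Ration. Mech. Anal. \textbf{192} (2009), 375--401.
Theorem numbers refer to arXiv:0803.0210.

\bibitem{BraV}
L.~Brandolese, F.~Vigneron,
\emph{New asymptotic profiles of nonstationary solutions of the Navier--Stokes system},
J. Math. Pures Appl. \textbf{88} (2007), 64--86.

\bibitem{CanMP}
M.~Cannone, Y.~Meyer, F.~Planchon,
\emph{Solutions auto-similaires des \'equations de Navier--Stokes},
S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1993--1994, Exp.~VIII, \'Ecole Polytechnique, Palaiseau, 1994.

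\bibitem{CanP}
M.~Cannone, F.~Planchon,
\emph{Self-similar solutions for Navier--Stokes equations in $\R^3$},
Comm. Partial Differential Equations \textbf{21} (1996), 179--193.

\bibitem{GM}
Y.~Giga, T.~Miyakawa,
\emph{Navier--Stokes flow in $\R^3$ with measures as initial vorticity and Morrey spaces},
Comm. Partial Differential Equations \textbf{14} (1989), 577--618.

\bibitem{GLX}
C.~Gui, H.~Liu, C.~Xie,
\emph{On the forward self-similar solutions to the two-dimensional Navier--Stokes equations},
arXiv:2601.03833 (2026).

\bibitem{JS}
H.~Jia, V.~\v Sver\'ak,
\emph{Local-in-space estimates near initial time for weak solutions of the Navier--Stokes equations and forward self-similar solutions},
Invent. Math. \textbf{196} (2014), 233--265.

\bibitem{LMZ}
B.~Lai, C.~Miao, X.~Zheng,
\emph{Forward self-similar solutions of the Navier--Stokes equations in $\R^n$},
arXiv:2609.33316 (2026).

\bibitem{LZZ}
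B.~Lai, R.~Zhang, X.~Zheng,
\emph{Smooth forward self-similar solutions of the incompressible Navier--Stokes equations in high dimensions},
arXiv:2611.22463 (2026).

\bibitem{Lem}
P.~G.~Lemari\'e-Rieusset,
\emph{Recent developments in the Navier--Stokes problem},
Chapman \& Hall/CRC, Boca Raton, 2002.

\end{thebibliography}

\end{document}
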